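\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\La{\Lambda}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\Pro{\mathbb P}
\def\HH{\mathcal H}
\def\EE{\mathcal E}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\PP{\mathcal P}
\def\V{\mathcal V}
\def\Law{\mathrm{Law}}
\def\vs{\varsigma}

\title{Smoluchowski-Kramers approximation and large deviations on all time scales for non-gradient systems with nonlinearities of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of damped wave equations on an interval, driven by multiplicative space-time white noise, with a dissipative, possibly non-gradient nonlinearity of arbitrary polynomial growth. We prove a tail estimate which is uniform in time and in the mass, and exponential in the inverse intensity of the noise. In particular solutions do not explode, which was open beyond cubic growth. For non-degenerate noise we deduce that the system is mixing uniformly in the mass, and that the Smoluchowski-Kramers approximation holds in law uniformly for all times. Finally, we allow any finite number of attractors and let mass and noise vanish at an arbitrary relative speed. We prove a large deviation principle on every exponential time scale and for the invariant measure, and we determine the asymptotics of exit times and exit places. All the rates are those of the stochastic heat equation.
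\end{abstract}

\section{Introduction}

We study the following system of stochastic wave equations on $D=(0,\pi)$:
\begin{equation}\label{wave}
\left\{\begin{array}{l}
\mu\,\partial_t^2u^\mu_\e=\Delta u^\mu_\e-\partial_tu^\mu_\e+b(\xi,u^\mu_\e)+\sqrt\e\,\sigma(\xi,u^\mu_\e)\,\dot W,\qquad \xi\in D,\\[2mm]
u^\mu_\e(0)=u_0,\qquad \partial_tu^\mu_\e(0)=v_0,\qquad u^\mu_\e(t,\xi)=0,\quad \xi\in\partial D.
\end{array}\right.
\end{equation}
The unknown takes values in $\R^d$, and $\dot W$ is an $\R^d$-valued space-time white noise. The system describes a string of density $\mu$ subject to friction, to a reaction $b$ and to a random force of intensity $\e$. Typical reactions are $b(u)=Mu-|u|^{p-1}u$, with any matrix $M$ and any $p\geq2$, and, if $d=1$, polynomials of odd degree at least three with negative leading coefficient.

For $\mu=0$ we obtain the reaction-diffusion system
\begin{equation}\label{heat}
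\partial_tu^0_\e=\Delta u^0_\e+b(\xi,u^0_\e)+\sqrt\e\,\sigma(\xi,u^0_\e)\,\dot W,\qquad u^0_\e(0)=u_0.
\end{equation}
Cerrai and Freidlin \cite{cf1,cf2} proved that $u^\mu_\e\to u^0_\e$ on bounded time intervals, for reactions with at most cubic growth. This is the Smoluchowski-Kramers approximation. In applications, however, \eqref{heat} is used in place of \eqref{wave} to compute steady states and transitions between metastable states, which involve times of order $\exp(\lambda/\e)$. One would like to know whether this is legitimate.

\medskip

Cerrai and Salins addressed this question in \cite{cs1} for gradient systems and in \cite{cs2} for non-gradient ones, in any space dimension. They showed that the quasi-potentials converge, and hence that the exit asymptotics agree if first $\e\to0$ and then $\mu\to0$. In \cite{cs2} the noise is additive and the Lipschitz constant of the reaction is smaller than the first eigenvalue of $-\Delta$. There is thus a single, globally attracting equilibrium.

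Several advances have been made since. At fixed $\e$, the convergence of invariant measures was proved in \cite{cg} for additive noise and at most cubic growth, and in \cite{cx2} for state-dependent friction. Nguyen \cite{ng} obtained the approximation uniformly in time in dimensions two and three, for smooth additive noise and subquadratic growth. Large deviations on bounded time intervals in a joint limit are proved in \cite{cx1}. At fixed mass, Martirosyan \cite{ma} proved large deviations for the invariant measure with several equilibria and smooth additive noise. Also at fixed mass, Gasteratos, Salins and Spiliopoulos \cite{gss} studied the exit of the scalar equation \eqref{wave} from bounded, uniformly attracting domains.

A basic obstacle has remained. Equation \eqref{heat} has global solutions and invariant measures for every degree $p$ \cite{ce}. For \eqref{wave} the energy is infinite and there is no smoothing, and \cite{gss} records as an open problem whether solutions are global when $p>3$ (see also \cite{mm}). For gradient systems with additive noise one can use the Gibbs measure to construct global solutions for almost every initial condition, as in \cite{gkot}. No such tool is available in general.

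\medskip

In this paper we remove this obstacle and answer the question above for \eqref{wave}, with $\sigma$ bounded and Lipschitz. Let $z=(u,\sqrt\mu\,\partial_tu)$ and $\HH=H^\alpha\times H^{\alpha-1}$, with $\alpha<1/2$ close to $1/2$. Our central estimate (Theorem \ref{main}) states that for every $p$ the solution is global and
\begin{equation}\label{i1}
\sup_{\mu\in[0,1]}\ \sup_{t\geq0}\ \Pro\big(|z^\mu_\e(t)|_\HH>R\big)\leq\exp(-R^\theta/\e),\qquad \e\in(0,1],
\end{equation}
for some $\theta>0$ and all large $R$. When $\sigma$ is non-degenerate, we use it to compare \eqref{wave} and \eqref{heat} on all time scales.

For fixed $\e$, we prove that \eqref{wave} has a unique invariant measure, that it is mixing uniformly in $\mu$, and that
\begin{equation}\label{i2}
\lim_{\mu\to0}\ \sup_{t\geq0}\ \mathrm{dist}\big(\Law(u^\mu_\e(t)),\Law(u^0_\e(t))\big)=0
\end{equation}
(Theorem \ref{ergodic}). Next, we let $\mu$ and $\e$ tend to zero with no relation between them. We make the Freidlin-Wentzell assumption that the unperturbed heat equation has finitely many limit classes $\K_1,\dots,\K_l$. This is automatic for scalar polynomials. If $\e\log T\to\lambda\in(0,\infty]$, we show in Theorem \ref{ldp} that the measures $T^{-1}\int_0^T\Law(u^\mu_\e(t))\,dt$ satisfy a large deviation principle with rate function
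\begin{equation}\label{i3}
\V_\lambda(x)=\min\Big\{\lambda+V(u_0,x),\ \min_{i\leq l}\big(s_i^\lambda+V(\K_i,x)\big)\Big\}.
\end{equation}
Here $V$ is the quasi-potential of \eqref{heat}, and the numbers $s_i^\lambda$ are given by an explicit minimum over trees. The invariant measures satisfy the same principle with $\lambda=\infty$. Thus, on the logarithmic scale, the whole hierarchy of metastable states of the wave equation is that of the heat equation. For \eqref{heat} with one equilibrium, the statement about invariant measures goes back to \cite{cr}. To our knowledge, \eqref{i3} is new for \eqref{wave} even when $p=3$.

\medskip

The first key idea concerns large energies. We use the method of almost conserved energies of \cite{ckstt}, adapted to stochastic equations in \cite{clo,gkot}. Suppose that the frequencies below $N$ carry energy $\La$. The noise injects energy of order $N$, so we need $N\ll\La$. For large $p$, the usual commutator estimates need instead $N\gg\La$. We resolve this conflict through the flux of energy across characteristics, a classical quantity in one dimension (see e.g.\ \cite{lt}). It gives
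\[\int_{\text{characteristic}}|u|^{p-1}\lesssim\La^{\frac{p-1}{p+1}}\]
for the low frequencies of $u$. The exponent is smaller than one for every $p$, and this integral is exactly what a high frequency wave feels. We can therefore take $N=\La^{1-\delta}$. The flux bound depends in turn on the commutator estimate, and we prove the two together.

The second key idea concerns uniformity in $\mu$. We let the cutoff $N$ depend on the state, and obtain a Lyapunov function which decays until the energy reaches a certain negative power of $\mu$. On the other hand, the damped wave equation obeys a maximum principle as long as $\mu|u|^{p-1}$ is small (for the linear phenomenon see \cite{or}). These two ranges overlap, and this gives \eqref{i1}.

To identify \eqref{i3} we balance probability fluxes across cuts, an idea due to Puhalskii \cite{pu}. His theorem concerns invariant measures and needs a continuous quasi-potential, which we do not have, so we give a direct argument. Finite values of $\lambda$ are reduced to a stationary problem by restarting the system at rate $1/T$.

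\medskip

In the last section we consider the exit time $\tau^\mu_\e$ from a possibly unbounded domain $G$ containing $\K_1$. We prove that
\[\lim_{(\mu,\e)\to(0,0)}\e\log\E\,\tau^\mu_\e=\inf_{x\in\partial G}V(\K_1,x),\]
together with the corresponding result for the exit place.

Our method is one-dimensional, so it does not cover the colored noise in higher dimensions allowed in \cite{cs2}. The space $\HH$ contains all data of finite energy and is preserved by the dynamics, but it does not contain all the continuous data considered in \cite{gss}.

\section{Preliminaries and assumptions}

Let $H=L^2(D;\R^d)$, and let $|\cdot|_r$ be the norm of $L^r$. We denote by $x_k\in\R^d$ the coefficients of $x$ in the basis $e_k(\xi)=\sqrt{2/\pi}\sin k\xi$, and by $H^s$ the space with norm $|x|_{H^s}^2=\sum_{k\geq1}k^{2s}|x_k|^2$.

\begin{Hypothesis}\label{H1}
We have $b(\xi,u)=-\nabla F(u)+b_0(\xi,u)$, with $F\geq0$ smooth and $b_0$ measurable. There are $p\geq2$ and $0\leq q<(p+1)/2$ such that
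\[|D^jF(u)|\leq C_j(1+|u|)^{p+1-j},\quad j\geq0,\qquad \nabla F(u)\cdot u\geq c|u|^{p+1}-C,\]
\[|b_0(\xi,u)|\leq C(1+|u|)^q,\qquad |b_0(\xi,u)-b_0(\xi,u')|\leq C(1+|u|+|u'|)^{p-1}|u-u'|.\]
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
The map $\sigma:D\times\R^d\to\R^{d\times d}$ is measurable, bounded, and Lipschitz in $u$ uniformly in $\xi$.
\end{Hypothesis}

\begin{Remark}
\begin{enumerate}
\item The reaction $-|u|^{p-1}u$ is covered for all real $p\geq2$. It suffices to smooth its potential near zero and put the difference into $b_0$.
\item The threshold $(p+1)/2$ already appears for the ordinary equation $\mu\ddot u+\dot u=-|u|^{p-1}u+i|u|^{q-1}u$ in $\mathbb C$. If $q>(p+1)/2$, it has a circular orbit of radius $\mu^{-1/(2q-p-1)}$, so no absorbing ball is uniform in $\mu$.
\end{enumerate}
\end{Remark}

These two hypotheses are always in force, and we omit $\xi$ from $b$ and $\sigma$. They imply
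\begin{equation}\label{coerc}
1+F(u)\asymp(1+|u|)^{p+1},\qquad b(u)\cdot u\leq C-c|u|^{p+1},\qquad |b(u)|\leq C(1+|u|)^p.
\end{equation}
We fix
\[\delta=\min\Big\{\frac1{2(p+1)^2},\ \frac12-\frac q{p+1}\Big\},\qquad \alpha\in\Big[\frac{1-\delta}2,\frac12\Big),\qquad \beta=\frac12-\frac1{2p},\]
and we note that $6\delta\leq1/(p+1)$. We set $\HH=H^\alpha\times H^{\alpha-1}$ and $E=H^\beta$. Then $H^\alpha\subset E$ compactly and $E\subset L^{2p}$, so $b:E\to H$ is Lipschitz on bounded sets. The state of the system is
\[z=(u,v),\qquad v=\sqrt\mu\,\partial_tu,\qquad \Pi_1z=u.\]
If $\mu=0$, then $v=0$ and $\HH$ is understood as $H^\alpha\times\{0\}$. Unless otherwise stated, $\mu\in[0,1]$, $\e\in(0,1]$, and the positive constants $c,C$ depend only on $b$, $\sigma$ and $\alpha$.

For $\kappa\geq1$, let $g_\kappa$ solve $\mu g''+g'+\kappa g=0$ with $g(0)=0$ and $\mu g'(0)=1$. For $\mu=0$ let $g_\kappa(t)=e^{-\kappa t}$. We set $g_\kappa=0$ for negative times.

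\begin{Lemma}\label{ode}
If $\mu y''+y'+\kappa y=\phi$, then
\begin{equation}\label{ode1}
\kappa y(t)^2+\mu y'(t)^2\leq Ce^{-ct}\big(\kappa y(0)^2+\mu y'(0)^2\big)+C\int_0^te^{-c(t-s)}\phi(s)^2ds.
\end{equation}
Moreover $(1+\mu\kappa)g_\kappa^2\leq C$, and for $h>0$
\begin{equation}\label{ode2}
\int_0^\infty e^{t/4}\big(\kappa g_\kappa^2+\mu (g_\kappa')^2\big)dt\leq2,\qquad \int_\R|g_\kappa(t+h)-g_\kappa(t)|^2dt\leq C\min(h,1/\kappa).
\end{equation}
\end{Lemma}

\begin{proof}
The function $Q=\mu y'^2+\kappa y^2+y^2/2+\mu yy'$ is comparable to $\mu y'^2+\kappa y^2$, and
\[Q'=-(2-\mu)y'^2-\kappa y^2+(2y'+y)\phi\leq-cQ+C\phi^2.\]
This gives \eqref{ode1}. For $g=g_\kappa$, let $Q_1=(\mu g'+g)^2+\mu^2g'^2+2\mu\kappa g^2$. Then $Q_1(0)\leq2$ and
\[Q_1'=-2(\kappa g^2+\mu g'^2)\leq-Q_1/4-(\kappa g^2+\mu g'^2).\]
This gives the pointwise bound and the first bound in \eqref{ode2}. Finally, $\Sigma(h)=\int_0^\infty g(t)g(t+h)dt$ solves the same equation as $g$, with $\mu\Sigma'(0)=0$. Hence $\Sigma'=-\kappa\Sigma(0)g$, which is bounded. The last integral in \eqref{ode2} equals $2(\Sigma(0)-\Sigma(h))$, and $|\Sigma|\leq2/\kappa$.
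\end{proof}

Let $S_\mu(t)$ be the linear flow, acting on $z$. For $\phi\in L^2_{loc}(\R_+;H)$, let $L_\mu\phi(t)$ have coefficients $\int_0^t(g_{k^2},\sqrt\mu\,g'_{k^2})(t-s)\phi_k(s)ds$. By \eqref{ode1},
\begin{equation}\label{lin}
|S_\mu(t)z|_\HH\leq Ce^{-ct}|z|_\HH,\qquad |L_\mu\phi(t)|^2_{H^1\times H}\leq C\int_0^te^{-c(t-s)}|\phi(s)|_2^2\,ds.
\end{equation}
The stochastic convolution $\Gamma(t)$ is defined like $L_\mu\phi(t)$, with $\phi_k(s)ds$ replaced by
\[dM_k(s)=\sqrt\e\int_De_k\,\sigma(u)\,W(ds,d\xi).\]
Whatever the predictable process $u$ is, the bracket of $M_k$ grows at rate at most $C\e$. By \eqref{ode2} and the inequalities of Burkholder and Minkowski, for $r\geq2$ we have
\begin{equation}\label{conv0}
\|\Gamma(t)\|_{L^r(\Omega;\HH)}\leq C\sqrt{r\e},\qquad \|\Pi_1(\Gamma(t)-\Gamma(s))\|_{L^r(\Omega;H^\alpha)}\leq C\sqrt{r\e}\,|t-s|^{\frac14-\frac\alpha2}.
\end{equation}
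Kolmogorov's criterion and optimization in $r$ then give, for all $t\geq0$,
\begin{equation}\label{conv}
\Pro\big(|\Gamma(t)|_\HH>R\big)+\Pro\Big(\sup_{s\in[t,t+1]}|\Pi_1\Gamma(s)|_{H^\alpha}>R\Big)\leq Ce^{-cR^2/\e}.
\end{equation}

\begin{Definition}
A continuous adapted $\HH$-valued process $z=(u,v)$ is a {\em mild solution} of \eqref{wave} starting from $z_0$ if $z(t)=S_\mu(t)z_0+L_\mu[b(u)](t)+\Gamma(t)$.
\end{Definition}

We have $|(\sigma(u)-\sigma(u'))e_k|_2\leq C|u-u'|_2$ and $\sum k^{2\alpha-2}<\infty$. The usual contraction argument therefore gives a unique solution up to the explosion time of $|z|_\HH$, and the solution has the Markov property. We write $\Pro_z$ for its law and $\PP_t$ for its transition function.

\begin{Definition}
An event depending on a large parameter $R$ is {\em $R$-certain} if its probability is at least $1-\exp(-R^\theta/\e)$ for all $R\geq R_0$, where $\theta>0$ and $R_0$ depend only on $b$, $\sigma$ and $\alpha$.
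\end{Definition}

An intersection of at most $R^C$ events which are $R^c$-certain is $R$-certain.

\section{An almost conserved energy}\label{sec3}

In this section $\mu>0$. We set $\gamma=1/(2\sqrt\mu)$ and use the time $s=t/\sqrt\mu$. With a new white noise, equation \eqref{wave} becomes
\[\partial_su=v,\qquad dv=(\Delta u-2\gamma v+b(u))\,ds+\sqrt{2\gamma\e}\,\sigma(u)\,dW.\]
We work on the interval $0\leq s\leq1/\gamma\leq2$, which corresponds to $0\leq t\leq2\mu$.

For $N\geq1$, let $\I=\I_N$ be the Fourier multiplier with symbol $m(k)=\min\{1,(N/|k|)^{1-\alpha}\}$. Notice that $\sum_km(k)^2\leq CN$. We define
\[\EE_N(z)=1+\frac12|\I v|_H^2+\frac12|\I u|_{H^1}^2+\int_DF(u)\,d\xi,\]
so that $|z|_\HH^2\leq2\EE_N(z)$.

\begin{Theorem}\label{almost}
Let $N=\La^{1-\delta}$ and $\EE_N(z_0)\leq\La$. It is $\La$-certain that the solution exists on $[0,1/\gamma]$ and satisfies there
\begin{equation}\label{ac}
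\Big|\EE_N(z(s))+2\gamma\int_0^s|\I v(r)|_H^2\,dr-\EE_N(z_0)\Big|\leq C\La^{1-\delta}.
\end{equation}
\end{Theorem}

\subsection{Localization}

Let $\vartheta:\R\to[0,1]$ be smooth, even, equal to one on $[-1,1]$ and supported in $[-2,2]$. We set
\[\tilde F(u)=\big(1-\vartheta(\La^{-2\delta}|u|)\big)F(u),\qquad f=\nabla\tilde F,\qquad \tilde b=b+f.\]
Since $2\delta(p+1)\leq1/3$,
\begin{equation}\label{cut}
|D^j\tilde F(u)|\leq C_j|u|^{p+1-j}1_{\{|u|\geq\La^{2\delta}\}},\qquad |F-\tilde F|\leq C\La^{1/3},\qquad|\tilde b(u)|\leq C(|u|^q+\La^{1/3}).
\end{equation}

We extend $u$, $v$, $\tilde b(u)$ and the noise term to odd functions on $\T=\R/2\pi\mathbb Z$. On $(-\pi,0)$ the potential $\tilde F$ is replaced by $\tilde F(-\,\cdot)$, and its derivatives accordingly. The equation then holds on $\T$. A continuous odd function vanishes at $0$ and $\pi$, and $\tilde F$ vanishes near the origin. Hence the chain rule for $\tilde F$ and its derivatives, composed with such a function, holds on all of $\T$.

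Let $P_K$ be the multiplier with symbol $\vartheta(k/K)$, and let $P_K^\perp=1-P_K$. We use the following standard fact.
\begin{itemize}
\item[(M)] If $\phi$ is Lipschitz and $|\phi(\eta)|+(1+|\eta|)|\phi'(\eta)|\leq C(1+|\eta|)^{-1/4}$, then the multiplier $\phi(k/K)$ is the convolution with a kernel bounded in $L^1(\T)$, uniformly in $K$.
\end{itemize}
To see this, split $\phi$ dyadically, apply $|\check\phi|_1^2\leq C|\phi|_2|\phi'|_2$ to each piece, and periodize. In particular, $\I$ and $P_K$ are uniformly bounded in all the translation invariant norms used below.

We set
\[w=\I u,\qquad\rho^\pm=\partial_sw\pm\partial_\xi w,\qquad \Xi(s)=\sup_{y,\pm}\int_0^s\big(1+|w(r,y\pm r)|\big)^{p+1}dr.\]
The process $(w,\partial_sw)$ is continuous in $H^1\times H$. Let $\vs$ be the first time at which $\EE_N(z(s))=2\La$, or $\Xi(s)=\La^{1+\delta}$, or $s=1/\gamma$. It is smaller than the explosion time. For functions on $[0,\vs]\times\T$ we define
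\[[B]=\sup_{y,\pm}\int_0^\vs|B(s,y\pm s)|\,ds,\qquad \|h\|_Y^2=\sup_{[B]\leq1}\int_0^\vs\!\!\int_\T|B|\,|h|^2,\]
\[\|\phi\|_Z=\max_\pm\Big|\int_0^\vs|\phi(s,\cdot\pm s)|\,ds\Big|_2.\]
These norms, which are in the spirit of Kato's smooth perturbations \cite{ka}, are invariant under translations in $\xi$. By the inequalities of Cauchy-Schwarz and Minkowski,
\begin{equation}\label{YZ}
\|Bh\|_Z\leq[B]\|h\|_Y,\qquad\int_0^\vs\!\!\int_\T|B||h||h'|\leq[B]\|h\|_Y\|h'\|_Y,\qquad\|\phi\|_Z\leq\int_0^\vs|\phi(s)|_2\,ds.
\end{equation}
Moreover, for either choice of sign,
\begin{equation}\label{free}
|h(s,y\pm s)|\leq\phi(y)\ \text{ for all }s\leq\vs\quad\Longrightarrow\quad\|h\|_Y\leq|\phi|_2.
\end{equation}

For $\La^{1-3\delta}\leq K\leq\La^{1-2\delta}$, we write $\ell_K=P_Ku=P_Kw$ and $h_K=P_K^\perp u$. On $[0,\vs]$ we have
\begin{equation}\label{basic}
|\rho^\pm|_2+|w|_\infty\leq C\La^{\frac12},\qquad|\tilde b(u)|_2\leq C\La^{\frac12-\delta},\qquad|\I h_K|_\infty\leq C(\La/K)^{\frac12},\qquad|h_K|_{2p}\leq C.
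\end{equation}
The first three bounds follow from $\EE_N\leq2\La$ and the choice of $\delta$. For the last one, $k^{\beta-1}/m(k)$ is decreasing, so $|h_K|_E\leq CK^{\beta-1}\La^{1/2}$. This is bounded because $3\delta\leq1/(p+1)$.

By (M), $[(1+|\ell_K|)^{p+1}]\leq C\La^{1+\delta}$. H\"older's inequality gives
\begin{equation}\label{pot}
\big[(1+|\ell_K|)^{p-1}\big]\leq C\La^{(1+\delta)\frac{p-1}{p+1}}\leq C\La^{1-11\delta}.
\end{equation}
Finally, Bernstein's inequality gives $|\partial_\xi^j\ell_K|_\infty\leq C_jK^{j-1/2}\La^{1/2}\leq C_jK^j\La^{2\delta}$ for $j\geq1$. By \eqref{cut}, each derivative of $\tilde F$ gains a factor $\La^{-2\delta}$. So, if $\Phi$ is one of $\tilde F$, $f$, $Df$, the chain rule yields $|\partial_\xi^j\Phi(\ell_K)|_\infty\leq C_jK^j\La^{(p+1)/2}$. Taking $j$ large, for any fixed $\eta>0$ we obtain
\begin{equation}\label{smooth}
|P_{K'}^\perp\Phi(\ell_K)|_\infty\leq C_\eta\La^{-2},\qquad K'\geq K\La^\eta.
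\end{equation}

\subsection{High frequencies and the commutator}

We first show that, in the norm $Y$, the high frequencies are no larger than a free wave of energy $\La$.

\begin{Lemma}\label{high}
For $K=\La^{1-2\delta}$, it is $\La$-certain that
\[\|P_K^\perp\rho^\pm\|_Y\leq C\La^{\frac12},\qquad\|h_K\|_Y\leq C\La^{-\frac12+2\delta}.\]
\end{Lemma}

\begin{proof}
For $\La^{1-3\delta}\leq K\leq\La^{1-2\delta}$, let $A(K)=\sum_\pm\|P_K^\perp\rho^\pm\|_Y$. The function $h_K$ is obtained from $P_K^\perp(\rho^+-\rho^-)/2$ by the multiplier $(1-\vartheta(2k/K))/(ik\,m(k))$. Since $K\leq N$ and $\alpha>1/4$, (M) applies to $K$ times this symbol. Thus
\begin{equation}\label{hY}
\|h_K\|_Y\leq CA(K)/K.
\end{equation}

Integrating the equation along characteristics, we have
\begin{equation}\label{transport}
\rho^\pm(s,y\mp s)=\rho^\pm(0,y)+\int_0^s\I\big(\tilde b(u)-2\gamma v-f(u)\big)(r,y\mp r)\,dr+M^\pm(s,y).
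\end{equation}
For each $y$, $M^\pm(\cdot,y)$ is a martingale whose bracket at time $\vs$ is at most $C\gamma\e\,\vs\sum_km(k)^2\leq C\e N$. Hence the $L^r(\Omega)$ norm of $|\sup_{s\leq\vs}|M^\pm(s,\cdot)||_2$ is at most $C\sqrt{r\e N}$ for $r\geq2$. It is therefore $\La$-certain that this variable does not exceed $\La^{1/2}$. On this event, \eqref{YZ}, \eqref{free}, \eqref{basic} and $\gamma\vs\leq1$ give
\begin{equation}\label{AK}
A(K)\leq C\La^{\frac12}+C\|P_K^\perp f(u)\|_Z.
\end{equation}
In particular $A(K)\leq C\La^{p/2}$.

Let $J=\lceil p/\delta\rceil$ and $K_j=\La^{1-3\delta+j\delta/J}$, for $0\leq j\leq J$. We apply
\begin{equation}\label{taylor1}
|f(\ell+h)-f(\ell)|\leq C(1+|\ell|)^{p-1}|h|+C|h|^p
\end{equation}
with $\ell=\ell_{K_j}$ and $h=h_{K_j}$. By \eqref{YZ}, \eqref{basic}, \eqref{pot} and \eqref{smooth},
\[\|P_{K_{j+1}}^\perp f(u)\|_Z\leq C+C\La^{1-11\delta}\|h_{K_j}\|_Y.\]
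Together with \eqref{hY} and \eqref{AK}, this gives $A(K_{j+1})\leq C\La^{1/2}+C\La^{-8\delta}A(K_j)$. After $J$ steps we have $A(K_J)\leq C\La^{1/2}$, and \eqref{hY} completes the proof.
\end{proof}

From now on $K=\La^{1-2\delta}$, $\ell=\ell_K$ and $h=h_K$, so that $u=\ell+h$ and $w=\ell+\I h$.

\begin{Lemma}\label{comm}
Let $\chi(r,\xi)$ be a real trigonometric polynomial in $\xi$ of degree at most $N/4$, with $|\chi|\leq1$. On the event of Lemma \ref{high},
\[\Big|\int_0^s\!\!\int_\T\chi\,\rho^\pm\cdot\big(f(w)-\I f(u)\big)\Big|\leq C\La^{1-8\delta},\qquad s\leq\vs.\]
\end{Lemma}

\begin{proof}
We write
\[f(w)-\I f(u)=(1-\I)f(\ell)+\big(f(\ell+\I h)-f(\ell)\big)-\I\big(f(\ell+h)-f(\ell)\big).\]
The first term is $O(\La^{-2})$ by \eqref{smooth}, because $1-\I=(1-\I)P_{N/8}^\perp$. We pair the other two with $\rho_1=\chi P_K^\perp\rho^\pm$ and with $\rho_2=\chi P_K\rho^\pm$. When convenient, we move the outer $\I$ onto $\rho_1$ or $\rho_2$.

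By Lemma \ref{high}, $\rho_1$ and $\I\rho_1$ are bounded by $C\La^{1/2}$ in $Y$, and the same holds in $L^2$ at each time. By \eqref{taylor1}, \eqref{YZ}, \eqref{basic} and \eqref{pot}, the pairing with $\rho_1$ is at most
\[C\La^{1-11\delta}\La^{\frac12}\La^{-\frac12+2\delta}+C\La^{\frac12}\leq C\La^{1-9\delta}.\]

For $\rho_2$ we use
\[|f(\ell+h)-f(\ell)-Df(\ell)h|\leq C(1+|\ell|)^{p-1}|h|^2+C|h|^p,\]
and the same inequality for $\I h$. In the linear terms we replace $Df(\ell)$ by $B=P_{N/8}Df(\ell)$, which costs $O(1)$ by \eqref{smooth}. If $|k|\leq3N/4$ and $|k-j|\leq N/4$, then $m(k)=m(j)=1$. Hence $B\,\I h-\I(Bh)$ has no frequencies in $[-3N/4,3N/4]$. All frequencies of $\rho_2$ lie in this interval, so the linear terms contribute nothing more. Finally, $|\rho_2|_\infty+|\I\rho_2|_\infty\leq C(K\La)^{1/2}=C\La^{1-\delta}$. The remainders therefore contribute at most
\[C\La^{1-\delta}\La^{1-11\delta}\La^{-1+4\delta}+C\La^{\frac12}\leq C\La^{1-8\delta}.\qedhere\]
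\end{proof}

\subsection{Proof of Theorem \ref{almost}}

Let $\chi$ be a trigonometric polynomial of degree at most $N/4$, with $|\chi|\leq C$. Set $\chi_s(\xi)=\chi(\xi\pm s)$ and $e^\pm=\frac12|\rho^\pm|^2+\tilde F(w)$. We apply It\^o's formula to the $L^2$-valued semimartingale \eqref{transport}, and we use $\rho^\pm\cdot f(w)=(\partial_s\pm\partial_\xi)\tilde F(w)$. On the event of Lemma \ref{high} we obtain, for $s\leq\vs$,
\begin{equation}\label{local}
\begin{split}
\int_\T\chi_se^\pm(s)-\int_\T\chi e^\pm(0)={}&\pm2\int_0^s\!\!\int_\T\chi_r'\,\tilde F(w)-2\gamma\int_0^s\!\!\int_\T\chi_r\,\rho^\pm\cdot\I v\\
&+\mathcal M_\chi^\pm(s)+O(\La^{1-\delta}).
\end{split}
\end{equation}
The error consists of the commutator of Lemma \ref{comm}, the term containing $\tilde b$, and the It\^o correction, which is $O(N)$. The martingale $\mathcal M^\pm_\chi$ is linear in $\chi$, and its bracket at time $\vs$ is at most $C\e\La$. For each fixed $\chi$, it is thus $\La$-certain that
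\begin{equation}\label{mart}
\sup_{s\leq\vs}|\mathcal M_\chi^\pm(s)|\leq\La^{1-\delta}.
\end{equation}

{\em The energy.} We take $\chi=1$ and add the identities for the two signs. Since $u-w=(1-\I)h$ is bounded in $L^{2p}$, we have $|\int_D(\tilde F(w)-F(u))|\leq C\La^{p/(p+1)}$. This gives \eqref{ac} for $s\leq\vs$. In particular $\EE_N(z(\vs))<2\La$.

{\em The flux.} Let $\mathsf k$ be the kernel of $P_{N/8}$, and let $\chi^y$ be the primitive of $\mathsf k(\cdot-y)-1/(2\pi)$ with zero mean. It is an admissible weight. The map $y\mapsto\mathcal M^\pm_{\chi^y}(s)$ is a trigonometric polynomial of degree at most $N/4$. By Bernstein's inequality, its maximum modulus is at most twice its maximum modulus on a grid of $\lceil4N\rceil$ equally spaced points. So it is $\La$-certain that \eqref{mart} holds, up to a factor two, for all $\chi^y$ at once. Then \eqref{local} gives
\begin{equation}\label{flux}
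\sup_{y,\pm}\Big|\int_0^\vs\big(P_{N/8}\tilde F(w)\big)(s,y\mp s)\,ds\Big|\leq C\La.
\end{equation}
By \eqref{basic}, $|w-\ell|_\infty\leq C\La^\delta$. Therefore
\[[\tilde F(w)-\tilde F(\ell)]\leq C\La^\delta\La^{(1+\delta)\frac p{p+1}}+C\La^{\delta(p+1)}\leq C\La,\]
and \eqref{smooth} implies $[P_{N/8}^\perp\tilde F(w)]\leq C\La$. As $\tilde F\geq0$, \eqref{flux} yields $[\tilde F(w)]\leq C\La$. By \eqref{coerc} and \eqref{cut}, we conclude that $\Xi(\vs)\leq C\La<\La^{1+\delta}$.

Neither threshold is attained at time $\vs$. Hence $\vs=1/\gamma$, and the theorem follows. \qed

\section{Bounds uniform in time, mass and noise}

\subsection{A Lyapunov function for large energies}

Let $\mu>0$. We have
\begin{equation}\label{scal}
\EE_N\leq\EE_{N'}\leq(N'/N)^{2-2\alpha}\EE_N,\qquad N\leq N',
\end{equation}
and $a:=(2-2\alpha)(1-\delta)<1$. Hence $\La\mapsto\EE_{\La^{1-\delta}}(z)/\La$ decreases continuously and strictly on $[1,\infty)$, from a value at least one to zero. We denote by $\La(z)$ the point where it equals one. By \eqref{scal},
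\begin{equation}\label{size}
|z|_\HH^2\leq2\La(z)\leq C(1+|z|_\HH)^C.
\end{equation}
We set
\[\Psi_N(z)=\EE_N(z)+\gamma\langle\I u,\I v\rangle_H+\gamma^2|\I u|_H^2,\qquad\Psi(z)=\Psi_{\La(z)^{1-\delta}}(z),\]
so that $\La(z)/2\leq\Psi(z)\leq C\gamma^2\La(z)$. Finally, we define the critical level $\La_*$ by
\[\La_*^{\frac p{p+1}-2\delta}=\gamma.\]
The exponent lies between $p/(p+2)$ and $1-\delta$. Thus, for $\gamma\geq1$,
\begin{equation}\label{star}
\gamma\leq\La_*^{1-\delta},\qquad\La_*\leq\gamma^{\frac{p+2}p}\leq\gamma^2.
\end{equation}
The next lemma is stated in the original time $t$.

\begin{Lemma}\label{lyap}
Let $\La\geq\La(z_0)$. The following statements are $\La$-certain.
\begin{enumerate}
\item The solution exists for $t\leq2\mu$, and there $\La(z(t))\leq\La+C\La^{1-\delta}$.
\item If $\La=\La(z_0)\geq\La_*$, then $\Psi(z(2\mu))\leq(1-c\mu)\Psi(z_0)$.
\end{enumerate}
\end{Lemma}

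\begin{proof}
Let $N=\La^{1-\delta}$. Theorem \ref{almost} gives $\EE_N(z(t))\leq\La(1+C\La^{-\delta})$. By \eqref{scal}, $\La(z(t))\leq\La(1+C\La^{-\delta})^{1/(1-a)}$, which is the first statement.

For the second, we use the time $s$ again. It\^o's formula gives
\[d(\Psi_N-\EE_N)=\gamma\big(|\I v|_H^2-|\I u|_{H^1}^2+\langle\I^2u,b(u)\rangle_H\big)ds+\gamma\sqrt{2\gamma\e}\,\langle\I^2u,\sigma(u)dW\rangle_H.\]
Up to time $\vs$ we have $|u-\I^2u|_{2p}\leq C$, so \eqref{coerc} implies
\[\langle\I^2u,b(u)\rangle_H\leq-c\int_DF(u)+C\La^{\frac p{p+1}}.\]
Since $\La\geq\La_*$, the bracket of the martingale at time $\vs$ is at most $C\e\gamma^2\La^{2/(p+1)}\leq C\e\La^{2-4\delta}$. It is thus $\La$-certain that the martingale is bounded by $\La^{1-\delta}$.

Let $z_1$ be the state at $s=1/\gamma$, and let $\bar\EE=\gamma\int_0^{1/\gamma}\EE_N(z(s))ds$. Adding \eqref{ac}, we get
\[\Psi_N(z_1)\leq\Psi(z_0)-c\,\bar\EE+C\La^{1-\delta}.\]
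Estimate \eqref{ac} also gives $\EE_N(z(s))\geq\La-4\bar\EE-C\La^{1-\delta}$, and averaging in $s$ yields $\bar\EE\geq\La/6$. Hence $\Psi_N(z_1)\leq\Psi(z_0)-c\La$.

It remains to replace $N$ by $N'=\La(z_1)^{1-\delta}\leq N(1+C\La^{-\delta})$. We have
\[\Psi_N(z)=1+\int_DF(u)+\sum_km(k)^2\Big(\tfrac12|v_k|^2+\gamma u_k\cdot v_k+\big(\gamma^2+\tfrac{k^2}2\big)|u_k|^2\Big),\]
and each bracket is non-negative. So lowering $N$ can only lower $\Psi_N$. Raising $N$ affects only the modes $k>N\geq\gamma$, for which the bracket is at most $C(|v_k|^2+k^2|u_k|^2)$. In both cases $\Psi_{N'}(z_1)\leq\Psi_N(z_1)+C\La^{1-\delta}$. We conclude because $\La\geq c\mu\Psi(z_0)$.
\end{proof}

\subsection{A maximum principle for moderate amplitudes}

\begin{Lemma}\label{max}
There are $c,C>0$ with the following property. Let $x\in H^1$ and $\zeta\in C([0,T];E)$, and let $y\in C([0,T];H^1)$ satisfy $y=\Pi_1\big(S_\mu(\cdot)(x,0)+L_\mu[b(y+\zeta)]\big)$. Set
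\[\Theta(t)=e^{-ct}|x|_\infty+\sup_{s\leq t}e^{-c(t-s)}(1+|\zeta(s)|_E)^p.\]
If $\mu\sup_{t\leq T}\Theta(t)^{p-1}\leq c$, then $|y(t)|_\infty\leq C\Theta(t)$ for $t\leq T$.
\end{Lemma}

\begin{proof}
We claim that there is $c_1>0$ such that, for $y,\zeta\in\R^d$ and $\varkappa\geq1$,
\begin{equation}\label{point}
|y|^{p-1}\leq c_1\varkappa\quad\Longrightarrow\quad|\varkappa y+b(y+\zeta)|\leq(\varkappa-1)|y|+C(1+|\zeta|)^p.
\end{equation}
Fix a large $C_1$. The claim is clear if $|y|\leq C_1(1+|\zeta|)$. Otherwise \eqref{coerc} gives $b(y+\zeta)\cdot y\leq-c|y|^{p+1}$ and $|b(y+\zeta)|\leq C|y|^p$. For $c_1$ small it follows that
\[|\varkappa y+b(y+\zeta)|^2\leq\varkappa^2|y|^2-c\varkappa|y|^{p+1}\leq(\varkappa-1)^2|y|^2.\]

We extend $y$ to $\T$ as an odd function and write its equation as $\mathcal Ly=\varkappa y+b(y+\zeta)$, where $\mathcal L=\mu\partial_t^2+\partial_t+\varkappa-\Delta$. If $\mu>0$ we take $\varkappa=1/(4\mu)$, so that
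\[\mathcal L=\mu\big(\partial_t+1/(2\mu)\big)^2-\Delta.\]
By d'Alembert's formula for $e^{t/(2\mu)}y$, the solution of $\mathcal Ly=\phi$ with data $(x,0)$ is then a positive linear function of $(x,\phi)$. If $\mu=0$ this is true for every $\varkappa$, and we take $\varkappa$ as large as we need.

Let $\bar y$ solve $\mathcal L\bar y=(\varkappa-1)\bar y+C(1+|\zeta|)^p$ on $\T$, with data $(|x|_\infty,0)$. Positivity, \eqref{point} and Gronwall's lemma give $|y|\leq\bar y$, as long as $|y|_\infty^{p-1}\leq c_1\varkappa$. Now $\varkappa$ cancels from the equation for $\bar y$, and \eqref{ode1} with $\kappa=k^2+1$ gives
\[|\bar y(t)|_\infty\leq C|\bar y(t)|_{H^1(\T)}\leq C\Theta(t).\]
By assumption $(C\Theta)^{p-1}<c_1\varkappa$ on $[0,T]$, so we conclude by continuity.
\end{proof}

If $z_0=(x,0)+z_1$, we can apply the lemma with $\zeta=\Pi_1(S_\mu(\cdot)z_1+\Gamma)$ and $y=u-\zeta$. Under its smallness condition we get $|u(t)|_{2p}\leq C\Theta(t)$, and then \eqref{lin} gives
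\begin{equation}\label{maxz}
|z(t)|_\HH\leq Ce^{-ct}\big(1+|x|_\infty+|z_0|_\HH+|z_1|_\HH\big)^{p^2}+C\sup_{s\leq t}\big(1+|\Pi_1\Gamma(s)|_E\big)^{p^2}+|\Gamma(t)|_\HH.
\end{equation}

\subsection{The main estimate}

\begin{Theorem}\label{main}
Under Hypotheses \ref{H1} and \ref{H2}, the solution of \eqref{wave} is global for every $z_0\in\HH$. There are $\theta,R_0>0$ such that, for all $\mu\in[0,1]$, $\e\in(0,1]$, $t\geq0$ and $R\geq R_0$,
\begin{equation}\label{tail}
|z_0|_\HH\leq(R+t)^\theta\quad\Longrightarrow\quad\Pro_{z_0}\big(|z(t)|_\HH>R\big)\leq\exp(-R^\theta/\e).
\end{equation}
\end{Theorem}

\begin{proof}
If $\mu>0$, letting $\La\to\infty$ in Lemma \ref{lyap} shows that there is almost surely no explosion on $[0,2\mu]$. The Markov property gives global existence. If $\mu=0$, global existence follows from \eqref{maxz}, which then needs no smallness condition.

We claim that, for a small $\theta_0>0$, the bound $|z(t)|_\HH\leq R$ is $R$-certain in each of the situations
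\[\text{(i)}\ \ |z_0|_\HH\leq R^{\theta_0},\ \ t\leq R;\qquad\qquad\text{(ii)}\ \ |z_0|_\HH\leq R^2,\ \ t=R.\]
We write $t_j=2\mu j$, and we set $\gamma=\infty$ if $\mu=0$.

{\em Case 1: $\gamma\leq R^{1/8}$.} Then $\La_*\leq R^{1/4}$. At each time $t_j\leq R$ we apply Lemma \ref{lyap} with $\La=\max\{\La(z(t_j)),R^{1/4}\}$. There are at most $CR^{5/4}$ steps, so it is $R$-certain that all of them succeed. In this event
\[\Psi(z(t_{j+1}))\leq\max\big\{(1-c\mu)\Psi(z(t_j)),\,CR^{1/2}\big\}.\]
By \eqref{size} and the first part of Lemma \ref{lyap},
\[|z(t)|_\HH^2\leq Ce^{-ct}R^{1/4}(1+|z_0|_\HH)^C+CR^{1/2},\qquad t\leq R.\]
This proves the claim in both situations.

{\em Case 2: $\gamma>R^{1/8}$.} Take $\theta_0\leq1/(4p^2)$. For fixed $t\leq R$, by \eqref{conv} it is $R$-certain that $|\Gamma(t)|_\HH$ and $\sup_{s\leq R}|\Pi_1\Gamma(s)|_E$ do not exceed $R^{\theta_0}$. Suppose that $z_0=(x,0)+z_1$, with $x\in H^1$ and
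\begin{equation}\label{tame}
|x|_\infty+\sup_{s\geq0}|\Pi_1S_\mu(s)z_1|_E^p\leq C\gamma^{2/p}.
\end{equation}
Then $\mu\Theta^{p-1}\leq C\gamma^{-2/p}$ on $[0,R]$, so \eqref{maxz} holds, and its last two terms are at most $CR^{1/4}$. Condition \eqref{tame} holds with $x=0$ in situation (i), and also in situation (ii) if $\gamma\geq R^{p^2}$. In these cases the claim follows.

There remains situation (ii) with $R^{1/8}<\gamma<R^{p^2}$. Now $\Psi(z_0)\leq R^C$, $\La_*\geq R^{1/8}$, and there are at most $R^C$ times $t_j\leq R$. By the second part of Lemma \ref{lyap}, it is $R$-certain that $\La(z(t_j))\leq\La_*$ for some $t_j\leq C\log R$. Let $(u,v)$ be the state at the first such time, and set $x=P_\gamma u$ and $z_1=(P_\gamma^\perp u,v)$. Bernstein's inequality and \eqref{star} give
\[|x|_\infty\leq C\gamma^{\frac1{p+1}}|u|_{p+1}\leq C(\gamma\La_*)^{\frac1{p+1}}\leq C\gamma^{2/p}.\]
By Lemma \ref{ode}, the $k$-th coefficient of $\Pi_1S_\mu(s)z_1$ is at most $C(k|u_k|+|v_k|)/(k+\gamma)$. For $N=\La_*^{1-\delta}\geq\gamma$ we have $\EE_N(u,v)\leq\La_*$ and $k^\beta/(k+\gamma)\leq\gamma^{\beta-1}m(k)$. Therefore
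\[|\Pi_1S_\mu(s)z_1|_E^p\leq C\big(\gamma^{\beta-1}\La_*^{1/2}\big)^p=C\La_*^{\delta(p+1)}\leq C\gamma^{2/p}.\]
So this state satisfies \eqref{tame}, and all the norms of the data in \eqref{maxz} are at most $R^C$. By the Markov property we can apply \eqref{maxz} for the remaining time, which is at least $R/2$. This proves the claim.

{\em Conclusion.} Given $t$ and $R$, let $r_j=R^{2^j}$ and $\tau_j=t-\sum_{i<j}r_i$. Let $J$ be the first index with $\tau_J<r_J$. For $j<J$, (ii) and the Markov property give
\[\Pro\big(|z(\tau_j)|_\HH>r_j\big)\leq\Pro\big(|z(\tau_{j+1})|_\HH>r_{j+1}\big)+\exp(-r_j^{c}/\e).\]
Moreover $R+t\leq3r_J$. If $\theta\leq\theta_0/2$, then $|z_0|_\HH\leq r_J^{\theta_0}$, and (i) bounds the probability with index $J$ by $\exp(-r_J^c/\e)$. Summing over $j$ and decreasing $\theta$, we obtain \eqref{tail}.
\end{proof}

\begin{Remark}
In Section \ref{sec3}, the conditions $\mu\leq1$ and $\e\leq1$ only affect the constants. Global existence therefore holds for all $\mu,\e>0$.
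\end{Remark}

We fix $R_1\geq R_0$ such that $\exp(-R_1^\theta)\leq1/2$.

\section{The limit on bounded time intervals}

The skeleton equation associated with \eqref{heat} is
\begin{equation}\label{skel}
\partial_t\varphi=\Delta\varphi+b(\varphi)+\sigma(\varphi)\psi,\qquad\varphi(0)\in H^\alpha,\quad\psi\in L^2(0,T;H).
\end{equation}
By \eqref{ode1}, $L_0$ is bounded from $L^2(0,T;L^1)$ to $C([0,T];\HH)$. So \eqref{skel} is locally well posed, with uniqueness in $C([0,T];E)$. Lemma \ref{max}, with $x=0$ and $\zeta=e^{t\Delta}\varphi(0)+\Pi_1L_0[\sigma(\varphi)\psi]$, shows that the solution is global and that
\begin{equation}\label{skelb}
\sup_{t\leq T}|\varphi(t)|_{H^\alpha}\leq C\big(1+|\varphi(0)|_{H^\alpha}+|\psi|_{L^2(0,T;H)}\big)^{p^2},
\end{equation}
with $C$ independent of $T$. The action $I_T(\varphi)$ is the infimum of $\frac12|\psi|^2_{L^2(0,T;H)}$ over all $\psi$ for which \eqref{skel} holds, with $\inf\emptyset=\infty$. We denote by $B_R$ the closed ball of radius $R$ in $H^\alpha$, which is compact in $E$. Large deviation principles are understood with speed $1/\e_n$.

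\begin{Theorem}\label{finite}
Let $\mu_n\to0$ and $\e_n\to\e$. Let $z_n$ be bounded in $\HH$, with $\Pi_1z_n\to x$ in $E$, and let $u_n$ be the corresponding solutions.
\begin{enumerate}
\item If $\e>0$, then $u_n$ converges in law in $C([0,T];E)$ to the solution of \eqref{heat} starting from $x$.
\item If $\e=0$, then $u_n$ satisfies a large deviation principle in $C([0,T];E)$, with rate $I_T(\varphi)$ if $\varphi(0)=x$ and $+\infty$ otherwise.
\end{enumerate}
Moreover, the sets $\{\varphi:\varphi(0)\in B_R,\ I_T(\varphi)\leq R\}$ are compact in $C([0,T];E)$.
\end{Theorem}

\begin{proof}
Let $\psi_n$ be predictable controls with values in a fixed ball of $L^2(0,T;H)$, converging in law to $\psi$ for the weak topology. If $\e>0$ we take $\psi_n=0$. In this proof, $(u_n,v_n)$ solves \eqref{wave} with the additional drift $\sigma(u_n)\psi_n$.

By \eqref{lin} and \eqref{conv}, the processes $\zeta_n=\Pi_1(S_{\mu_n}(\cdot)z_n+L_{\mu_n}[\sigma(u_n)\psi_n]+\Gamma)$ are bounded in probability in $C([0,T];H^\alpha)$. As $\mu_n\to0$, Lemma \ref{max} applies to $u_n-\zeta_n$ with probability tending to one. Hence $\sup_t|b(u_n)|_2$, $\sup_t|u_n|_{H^\alpha}$ and, for each $t$, $|v_n(t)|_{H^{\alpha-1}}$ are bounded in probability.

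The $k$-th coefficient of $\Pi_1S_\mu(t)(u,v)$ is $u_k(1-k^2\int_0^tg_{k^2})+\sqrt\mu\,v_kg_{k^2}(t)$. Together with \eqref{ode2} and \eqref{conv0}, this shows that each coefficient of $u_n$ is tight in $C([0,T])$. So $u_n$ is tight in $C([0,T];E)$. Omitting the index $n$, we have
\[\big[u_k+\sqrt\mu\,v_k\big]_0^t=\int_0^t\big(-k^2u_k+b(u)_k+(\sigma(u)\psi)_k\big)ds+M_k(t).\]
The term $\sqrt\mu\,v_k$ tends to zero in probability, and $b$ and $\sigma$ are continuous from $E$ to $L^2$. Therefore every limit point solves the martingale problem for \eqref{heat} if $\e>0$, and equation \eqref{skel} if $\e=0$. By uniqueness, the whole sequence converges in law. This proves the first statement.

The same argument, with $\mu_n=\e_n=0$ and deterministic controls, gives the compactness statement. By the criterion of \cite{bdm}, the large deviation principle follows from compactness of the level sets together with convergence in law of the controlled solutions to the skeleton, for all $\psi_n$ as above. We have just verified both conditions.
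\end{proof}

Since the initial data may depend on $n$, the bounds in the second statement are uniform on bounded sets. For instance, if $\mathcal C$ is closed, choosing almost maximizing initial data gives
\begin{equation}\label{unif}
\limsup_{(\mu,\e)\to(0,0)}\e\log\sup_{|z|_\HH\leq R}\Pro_z(u\in\mathcal C)\leq-\inf\{I_T(\varphi):\varphi\in\mathcal C,\ \varphi(0)\in B_R\}.
\end{equation}

\section{Ergodicity and the approximation for all times}

From now on we also make the following assumption.

\begin{Hypothesis}\label{H3}
The matrix $\sigma(\xi,u)$ is invertible, with uniformly bounded inverse.
\end{Hypothesis}

In this section $\e$ is fixed, and constants may depend on it. For probability measures on a Banach space $X$, we denote by $d_X$ the supremum of the difference of their integrals over all $1$-Lipschitz functions $\phi:X\to[0,1]$. We use a generalized coupling, in the sense of \cite{bks}.

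\begin{Lemma}\label{coupling}
Let $|z_0|_\HH,|z_0'|_\HH\leq R$, and let $z$ start from $z_0$. There is a process $\tilde z$ such that, for all $t\geq0$ and uniformly in $\mu\in[0,1]$,
\[\E|z(t)-\tilde z(t)|_\HH\leq Ce^{-ct}|z_0-z_0'|_\HH,\]
\[\|\Law(\tilde z(t))-\PP_t(z_0',\cdot)\|_{TV}\leq\min\big\{C_R|z_0-z_0'|_\HH,\ 1-c_R\big\}.\]
\end{Lemma}

\begin{proof}
Let $\varrho=(y,\sqrt\mu\,\partial_ty)$ solve the globally Lipschitz equation
\[\mu\partial_t^2y+\partial_ty=\Delta y-\varkappa y+\sqrt\e\big(\sigma(u+y)-\sigma(u)\big)\dot W,\qquad\varrho(0)=z_0'-z_0.\]
Set $A(t)=\|y(t)\|^2_{L^{2p}(\Omega;H^\alpha)}$. By \eqref{ode1} and Burkholder's inequality, for some $c\leq1/4$,
\[A(t)\leq C_\varkappa e^{-ct}|\varrho(0)|_\HH^2+C\int_0^t\sum_kk^{2\alpha}g_{k^2+\varkappa}(t-s)^2A(s)\,ds.\]
By \eqref{ode2}, the integral of this kernel against $e^{ct}$ is at most $C\sum_kk^{2\alpha}/(k^2+\varkappa)$. We fix $\varkappa$ so that this is smaller than $1/2$. Then $A(t)\leq Ce^{-ct}|\varrho(0)|_\HH^2$, and \eqref{ode2} gives the same bound for $\|\varrho(t)\|^2_{L^{2p}(\Omega;\HH)}$.

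The process $\tilde z=z+\varrho$ solves \eqref{wave} from $z_0'$, with $\dot W$ replaced by $\dot W+\psi$, where
\[\psi=\e^{-1/2}\sigma(u+y)^{-1}\big(b(u)-b(u+y)-\varkappa y\big).\]
By \eqref{tail}, $\E|u(t)|_E^{2p}\leq C_R$. H\"older's inequality then gives
\[\mathsf h:=\frac12\E\int_0^\infty|\psi|_2^2\,dt\leq C_R|\varrho(0)|_\HH^2.\]
By Girsanov's theorem, the relative entropy of the law of $W+\int\psi$ with respect to that of $W$ is at most $\mathsf h$ (see \cite[Appendix A]{bks}). The total variation distance is therefore at most $\min\{\sqrt{\mathsf h/2},\,1-e^{-\mathsf h}/2\}$, by the inequalities of Pinsker and Bretagnolle-Huber. Pathwise uniqueness transfers this bound to the solutions.
\end{proof}

\begin{Theorem}\label{ergodic}
For every $\mu\in[0,1]$ and $\e\in(0,1]$, equation \eqref{wave} has a unique invariant probability measure $\nu^\mu_\e$ on $\HH$. It satisfies $\nu^\mu_\e(|z|_\HH>R)\leq\exp(-R^\theta/\e)$ for $R\geq R_0$. For every $R$ and $\e$,
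\begin{equation}\label{mix}
\lim_{t\to\infty}\ \sup_{\mu\in[0,1]}\ \sup_{|z|_\HH\leq R}d_\HH\big(\PP_t(z,\cdot),\nu^\mu_\e\big)=0.
\end{equation}
Moreover, for every $(u_0,v_0)\in H^\alpha\times H^{\alpha-1}$,
\begin{equation}\label{alltimes}
\lim_{\mu\to0}\ \sup_{t\geq0}\ d_E\big(\Law(u^\mu_\e(t)),\Law(u^0_\e(t))\big)=0.
\end{equation}
\end{Theorem}

\begin{proof}
Below, $\phi$ ranges over the $1$-Lipschitz functions from $\HH$ to $[0,1]$. By Lemma \ref{coupling}, $\PP_t\phi$ is Lipschitz on each ball, uniformly in $t$, $\mu$ and $\phi$. In particular $\PP_t$ is Feller. Theorem \ref{main}, applied with an exponent in $(\alpha,1/2)$, shows that $\{\PP_t(0,\cdot)\}_{t\geq0}$ is tight in $\HH$. So an invariant measure exists. Letting $t\to\infty$ in \eqref{tail} gives the tail bound for every invariant measure.

Now define
\[\omega_R=\limsup_{t\to\infty}\ \sup_{\mu,\phi}\ \sup_{|z|_\HH,|z'|_\HH\leq R}|\PP_t\phi(z)-\PP_t\phi(z')|,\qquad\omega=\sup_R\omega_R\leq1.\]
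We use the following observation. Suppose two positive measures have the same mass, at most $\eta$, and uniformly bounded first moments. Then, as $t\to\infty$, their integrals of $\PP_t\phi$ differ by at most $\eta\,\omega+o(1)$, uniformly.

For $|z_0|_\HH,|z_0'|_\HH\leq R_1$, the difference $\PP_{T+t}\phi(z_0)-\PP_{T+t}\phi(z_0')$ equals
\[\E\big[\PP_t\phi(z(T))-\PP_t\phi(\tilde z(T))\big]+\int\PP_t\phi\ d\big(\Law(\tilde z(T))-\PP_T(z_0',\cdot)\big).\]
The first term tends to zero as $T\to\infty$, uniformly in $t$, $\mu$, $\phi$ and the initial data. The observation applies to the second with $\eta=1-c_{R_1}$. Hence $\omega_{R_1}\leq(1-c_{R_1})\omega$.

If $|z_0|_\HH\leq R$ and $T=R^{1/\theta}$, then by \eqref{tail} the measure $\PP_T(z_0,\cdot)$ gives mass at least $1/2$ to the ball of radius $R_1$. Hence $\omega_R\leq(\omega_{R_1}+\omega)/2$ for every $R$. The two inequalities force $\omega=0$. Integrating $z'$ against an invariant measure, we get \eqref{mix} and uniqueness.

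Finally, let $\eta>0$. By \eqref{mix} there is $T$ such that, for all $t\geq T$ and $\mu\in[0,1]$, the laws of $u^\mu_\e(t)$ and $u^\mu_\e(T)$ are within $\eta$ of each other. On $[0,T]$ we use Theorem \ref{finite}, and \eqref{alltimes} follows.
\end{proof}

\section{Large deviations on exponential time scales}

The quasi-potential of \eqref{heat} is
\[V(x,y)=\inf\{I_T(\varphi):\varphi(0)=x,\ \varphi(T)=y,\ T\geq0\}.\]
It satisfies the triangle inequality. It is finite for $x\in H^\alpha$ and $y\in H^1$, as shown by the path $(1-t)e^{t\Delta}x+te^{(1-t)\Delta}y$. By {\em unperturbed trajectories} we mean solutions of \eqref{skel} with $\psi=0$. In the rest of the paper we assume the following version of the condition of Freidlin and Wentzell \cite[Chapter 6]{fw}.

\begin{Hypothesis}\label{H4}
There are disjoint non-empty compact sets $\K_1,\dots,\K_l\subset H^1$, each forward invariant for the unperturbed flow, such that $V=0$ on every $\K_i\times\K_i$. The distance in $E$ between any unperturbed trajectory and $\K=\bigcup_i\K_i$ tends to zero.
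\end{Hypothesis}

\begin{Remark}
The sets $\K_i$ may be equilibria, periodic orbits or more complicated invariant sets, stable or not. If $d=1$ and $b$ is a polynomial in $u$, the hypothesis always holds. Indeed, the flow is then a gradient flow, so trajectories approach the set of equilibria. The initial slopes of the equilibria form a compact subset of the open domain of the analytic shooting map, and are its zeros. The map thus cannot vanish on a whole component of its domain, and the zeros are finitely many.
\end{Remark}

The quantities $V(\K_i,y)$, $V(x,\K_j)$ and $V_{ij}=V(\K_i,\K_j)$ do not depend on the points chosen in $\K_i$ and $\K_j$. We denote by $\K_i^r$ and $\K^r$ the open $r$-neighborhoods in $E$.

\begin{Lemma}\label{control}
Let $r\leq1/2$ and $T\geq1$, and let $\varphi(0)\in B_R$ and $I_T(\varphi)\leq R$.
\begin{enumerate}
\item If $x\in B_R$ and $|x-\varphi(0)|_E\leq r$, there is a path $\tilde\varphi$ starting from $x$ and equal to $\varphi$ on $[1,T]$, with $I_T(\tilde\varphi)\leq I_T(\varphi)+C_Rr^{1/4}$.
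\item If $\mathrm{dist}_E(\varphi(0),\K_i)\leq r$, then
\[V(\K_i,\varphi(T))\leq I_T(\varphi)+C_Rr^{1/4},\qquad V(\varphi(0),\K_i)\leq C_Rr^{1/4}.\]
\item There is an integer $T_0=T_0(R,r)$ such that, if $T\geq T_0$, then $\varphi(k)\in\K^r$ for some integer $k\leq T_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $[0,r]$, let $\tilde\varphi$ be the unperturbed trajectory from $x$, and set $y=\tilde\varphi(r)-\varphi(r)$. The bound $|e^{t\Delta}\phi|_\infty\leq Ct^{-1/4}|\phi|_2$, together with \eqref{skelb}, gives $|y|_\infty\leq C_Rr^{1/4}$. On $[r,1]$, let $\tilde\varphi=\varphi+\frac{1-t}{1-r}e^{(t-r)\Delta}y$. If $\psi$ is the control of $\varphi$, the control of $\tilde\varphi$ on $[r,1]$ is
\[\sigma(\tilde\varphi)^{-1}\Big(\sigma(\varphi)\psi+b(\varphi)-b(\tilde\varphi)-\frac1{1-r}e^{(t-r)\Delta}y\Big).\]
It differs from $\psi$ by at most $C_R|y|_\infty$ in $L^2(r,1;H)$. This proves part 1.

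The first inequality in part 2 follows by taking $x\in\K_i$. For the second, we apply part 1 to an unperturbed trajectory in $\K_i$.

If part 3 failed, then by \eqref{skelb} there would be paths starting in a fixed ball and avoiding $\K^r$ at integer times, with durations tending to infinity and actions tending to zero. By the compactness in Theorem \ref{finite}, a subsequence would converge to an unperturbed trajectory avoiding $\K^r$ at all integer times. This contradicts Hypothesis \ref{H4}.
\end{proof}

Fix $(u_0,v_0)\in H^\alpha\times H^{\alpha-1}$. For $\lambda\in(0,\infty]$ we define
\[V^\lambda_{ij}=\min\{V_{ij},\ \lambda+V(u_0,\K_j)\},\qquad\mathcal W_i=\min_{\mathsf t}\sum_{(j\to k)\in\mathsf t}V^\lambda_{jk},\qquad s_i^\lambda=\mathcal W_i-\min_j\mathcal W_j,\]
where $\mathsf t$ ranges over the spanning trees on $\{1,\dots,l\}$ oriented towards $i$. The function $\V_\lambda$ is then given by \eqref{i3}. Notice that $\V_\infty$ does not depend on $u_0$.

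\begin{Theorem}\label{ldp}
Assume Hypotheses \ref{H1} to \ref{H4}. Let $\mu_n\geq0$ and $\e_n>0$ be any sequences tending to zero, and let $\e_n\log T_n\to\lambda\in(0,\infty]$. Then the measures
\[\frac1{T_n}\int_0^{T_n}\Law\big(u^{\mu_n}_{\e_n}(t)\big)\,dt\]
satisfy a large deviation principle in $E$ with good rate function $\V_\lambda$. The first marginals of $\nu^{\mu_n}_{\e_n}$ satisfy a large deviation principle in $E$ with good rate function $\V_\infty$.
\end{Theorem}

\begin{proof}
{\em Step 1: reductions.} Let $z_n=(u_0,\sqrt{\mu_n}\,v_0)$, and set
\[\bar\pi_n=\frac1{T_n}\int_0^{T_n}\PP_t(z_n,\cdot)\,dt,\qquad\pi_n^\omega=\omega\int_0^\infty e^{-\omega t}\PP_t(z_n,\cdot)\,dt.\]
For $\omega=1/T_n$ we have $\bar\pi_n\leq e\,\pi_n^\omega$. For $\omega=1/(\e_n^2T_n)$ we have $\pi_n^\omega\leq\e_n^{-2}\bar\pi_n+\exp(-\e_n^{-2})$ on every set. So it suffices to consider $\pi_n=\pi_n^{\omega_n}$, with $\e_n\log\omega_n\to-\lambda$. We include the invariant measures by allowing $\omega_n=0$, $\lambda=\infty$ and $\pi_n=\nu^{\mu_n}_{\e_n}$. In all cases
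\begin{equation}\label{renew}
\pi_n=e^{-\omega_nT}\pi_n\PP_T+\omega_n\int_0^Te^{-\omega_nt}\PP_t(z_n,\cdot)\,dt,\qquad T>0.
\end{equation}

By Theorems \ref{main} and \ref{ergodic}, $\pi_n(|z|_\HH>R)\leq\exp(-R^\theta/\e_n)$ for large $R$. Hence the first marginals of $\pi_n$ are exponentially tight in $E$. Every subsequence therefore has a further subsequence satisfying a large deviation principle with some good rate function $U$ \cite[Lemma 4.1.23]{dz}, and $U\geq R^\theta$ outside $B_R$. We must show that $U=\V_\lambda$.

The solution with initial law $\pi_n$ satisfies a large deviation principle in $C([0,T];E)$ with good rate function
\begin{equation}\label{mixture}
U(\varphi(0))+I_T(\varphi).
\end{equation}
Indeed, fix $R$, $x\in B_R$, and an open or closed set of paths. By Theorem \ref{finite} and an argument by contradiction, the corresponding bound for paths starting from $x$ holds, up to an arbitrarily small error, uniformly over all $z$ with $|z|_\HH\leq R$ and $\Pi_1z$ in a small neighborhood of $x$. For the lower bound we multiply by the mass of this set, choosing $R^\theta>U(x)$. For the upper bound we cover $B_R$ by finitely many such neighborhoods and let $R\to\infty$.

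{\em Step 2: $U$ is determined by its values on $\K$.} We apply the contraction principle to both terms in \eqref{renew}, using the map $(t,\varphi)\mapsto\varphi(t)$ for the second. By uniqueness of the rate function, for every $T$ the value $U(y)$ is the smaller of
\begin{equation}\label{dp}
\min_{\varphi(T)=y}\big(U(\varphi(0))+I_T(\varphi)\big)\qquad\text{and}\qquad\lambda+\min_{t\leq T}\ \min_{\varphi(0)=u_0,\ \varphi(t)=y}I_t(\varphi).
\end{equation}
In particular $U(y)\leq U(x)+V(x,y)$, so $U$ takes a constant value $s_i$ on $\K_i$. Since $U$ is good, its infimum over the closure of $\K_i^r$ tends to $s_i$ as $r\to0$. We claim that
\begin{equation}\label{repr}
U(y)=\min\Big\{\lambda+V(u_0,y),\ \min_i\big(s_i+V(\K_i,y)\big)\Big\}.
\end{equation}
The inequality $\leq$ is clear. Suppose that $U(y)<\lambda+V(u_0,y)$. Then $U(y)$ equals the first minimum in \eqref{dp} for every $T$, and the minimizers stay in a ball independent of $T$, by \eqref{skelb}. For $T=T_0+1$, Lemma \ref{control} gives $k\leq T_0$ and $i$ such that a minimizer satisfies $\varphi(k)\in\K_i^r$. Splitting the path at time $k$, we get
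\[U(y)\geq U(\varphi(k))+V(\K_i,y)-Cr^{1/4}.\]
Letting $r\to0$ proves \eqref{repr}. As $\min U=0$ and $\lambda>0$, we have $\min_is_i=0$. As all $V_{ij}$ are finite, so are all $s_i$.

{\em Step 3: balance across cuts.} For a non-empty proper subset $A$ of $\{1,\dots,l\}$, let
\[\Phi_s(A)=\min_{i\in A,\ j\notin A}\big(s_i+V^\lambda_{ij}\big).\]
We show that $\Phi_s(A)=\Phi_s(A^c)$.

Consider the process which follows \eqref{wave} and is reset to $z_n$ at the points of an independent Poisson process of rate $\omega_n$. It has a stationary version indexed by $\R$, with marginal law $\pi_n$. Let $\hat u$ be its first component. Take $r$ so small that the sets $\K_i^r$ have disjoint closures, and set $O_A=\bigcup_{i\in A}\K_i^r$ and
\[Q_T(A)=\Pro\big(\hat u(0)\in O_A,\ \hat u(T)\in O_{A^c}\big).\]
Conditioning on the last reset, we find
\[\begin{split}
Q_T(A)={}&e^{-\omega_nT}\,\Pro_{\pi_n}\big(u(0)\in O_A,\ u(T)\in O_{A^c}\big)\\
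&+\pi_n(\Pi_1z\in O_A)\ \omega_n\int_0^Te^{-\omega_nt}\,\Pro_{z_n}\big(u(t)\in O_{A^c}\big)dt.
\end{split}\]
Fix $\eta>0$. A path ending in $\K_j$ can be prolonged inside $\K_j$ at no cost. So the large deviation lower bounds give an integer $T$ such that
\begin{equation}\label{Qlow}
\liminf_n\e_n\log Q_T(A)\geq-\Phi_s(A)-\eta.
\end{equation}
The upper bounds, \eqref{skelb} and part 2 of Lemma \ref{control} show that, for $r$ small enough,
\begin{equation}\label{Qup}
\limsup_n\e_n\log Q_k(A^c)\leq-\Phi_s(A^c)+\eta\qquad\text{for every integer }k\geq1.
\end{equation}
With this $r$ fixed, there is an integer $T_1$ such that
\begin{equation}\label{avoid}
\limsup_n\e_n\log\Pro\big(\hat u(k)\notin\K^r,\ k=0,\dots,T_1\big)\leq-\Phi_s(A^c).
\end{equation}
To see this, take $T_1=jT_0$ and divide $[0,T_1]$ into $j$ blocks. The probability that every block contains a reset is at most $(T_0\omega_n)^j$, and we choose $j\lambda>\Phi_s(A^c)$. On a block without resets we use \eqref{mixture} and part 3 of Lemma \ref{control}, with $R$ large.

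For $k\in\mathbb Z$, let $Y_k=1$ if $\hat u$ has visited $\K^r$ at an integer time not later than $k$ and the last such visit was to $O_{A^c}$. Otherwise let $Y_k=0$. This sequence is stationary, so $\Pro(Y_0=0,Y_1=1)=\Pro(Y_0=1,Y_1=0)$. The latter event requires $\hat u(1)\in O_A$, with the previous visit in $O_{A^c}$. Therefore
\[Q_T(A)\leq T\,\Pro(Y_0=1,Y_1=0)\leq T\sum_{k=1}^{T_1+1}Q_k(A^c)+T\,\Pro\big(\hat u(k)\notin\K^r,\ k=0,\dots,T_1\big).\]
By \eqref{Qlow}, \eqref{Qup} and \eqref{avoid}, $\Phi_s(A)\geq\Phi_s(A^c)-2\eta$. We let $\eta\to0$ and then exchange $A$ and $A^c$.

{\em Step 4: identification of the constants.} Consider the Markov chain on $\{1,\dots,l\}$ with rates $\exp(-V^\lambda_{ij}/\e)$. By the tree formula \cite[Chapter 6, Lemma 3.1]{fw}, the stationary mass of $i$ is proportional to the sum, over the trees oriented towards $i$, of the products of the rates. It is therefore of order $\exp(-s_i^\lambda/\e)$. The stationary fluxes across each cut are equal, so $\Phi_{s^\lambda}(A)=\Phi_{s^\lambda}(A^c)$ for every $A$.

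Let $A$ be the set on which $s-s^\lambda$ attains its minimum $s_*$. If $A^c$ were not empty, we would have
\[\Phi_s(A)=s_*+\Phi_{s^\lambda}(A)=s_*+\Phi_{s^\lambda}(A^c)<\Phi_s(A^c),\]
which contradicts Step 3. So $s-s^\lambda$ is constant. Both vectors have minimum zero, and hence they coincide. By \eqref{repr}, $U=\V_\lambda$.
\end{proof}

\begin{Remark}
The choice $\mu_n=0$ is allowed, so $\V_\lambda$ is also the rate function for \eqref{heat}. On the time scale $\exp(\lambda/\e)$, both systems spend on average all but an exponentially small fraction of the time near the set $\{\V_\lambda=0\}$.
\end{Remark}

\section{Application to the exit problem}

We finally consider the exit time $\tau^\mu_\e=\inf\{t\geq0:u^\mu_\e(t)\notin G\}$. The last condition below is the boundary regularity introduced in \cite{cs2}.

\begin{Hypothesis}\label{H5}
The set $G\subset E$ is open, $\bar G\neq E$, $\K_1\subset G$, and $\K_j\cap\bar G=\emptyset$ for $j\geq2$. Every point of $\partial G\cap H^1$ is a limit in $H^1$ of points outside $\bar G$.
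\end{Hypothesis}

We set $V_G=\inf_{x\in\partial G}V(\K_1,x)$, which is finite because $E\setminus\bar G$ contains points of $H^1$. The domain may be unbounded. For instance, if $l\geq2$ we can take the complement of the closed $r$-neighborhood of $\K\setminus\K_1$. Then $\tau^\mu_\e$ is a transition time, and $V_G\to\min_{j\geq2}V_{1j}$ as $r\to0$, by Lemma \ref{control}.

\begin{Theorem}
Assume Hypotheses \ref{H1} to \ref{H5}. Let $(u_0,v_0)\in H^\alpha\times H^{\alpha-1}$, and suppose that the unperturbed trajectory starting from $u_0$ stays in $G$. Then the following hold as $(\mu,\e)\to(0,0)$.
\begin{enumerate}
\item We have $\e\log\E\,\tau^\mu_\e\to V_G$, and $\e\log\tau^\mu_\e\to V_G$ in probability.
\item If $\mathcal N\subset\partial G$ is closed and $\inf_{x\in\mathcal N}V(\K_1,x)>V_G$, then $\Pro(u^\mu_\e(\tau^\mu_\e)\in\mathcal N)\to0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
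We write $\tau=\tau^\mu_\e$ and fix $\eta>0$.

{\em Upper bound.} Take a path from $\K_1$ to some $y\in\partial G$, with duration at least one and action smaller than $V_G+\eta$. By \eqref{lin}, $y\in H^1$. Choose $y'\notin\bar G$ close to $y$ in $H^1$, and add $te^{(1-t)\Delta}(y'-y)$, $t\in[0,1]$, to the last unit of the path. This correction is small in $L^\infty$, and its image under $\partial_t-\Delta$ is small in $L^2(0,1;H)$. So the new path ends outside $\bar G$ and still has action smaller than $V_G+\eta$.

By Hypothesis \ref{H4} and Lemma \ref{control}, every $x\in B_{R_1}$ can then be joined to $E\setminus\bar G$, in a time at least one, with action smaller than $V_G+2\eta$. By part 1 of that lemma and compactness, the durations can be bounded by some $T$. Theorem \ref{finite} then gives, for small $\mu$ and $\e$,
\[\inf_{|z|_\HH\leq R_1}\Pro_z\big(u(t)\notin\bar G\text{ for some }t\leq T\big)\geq\mathsf p:=e^{-(V_G+3\eta)/\e}.\]

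We divide time into consecutive trials, where a trial starting from the state $z$ lasts $|z|_\HH^{1/\theta}+T$. By \eqref{tail}, after time $|z|_\HH^{1/\theta}$ the state has norm at most $R_1$ with probability at least $1/2$. So, given the past, each trial produces an exit with probability at least $\mathsf p/2$. Again by \eqref{tail}, the expected duration of trial $j+1$, given the past at the start of trial $j$, is at most $C+T$. Hence
\[\E\,\tau\leq|z_0|_\HH^{1/\theta}+T+(C+T)\sum_{j\geq0}(1-\mathsf p/2)^j.\]
This gives $\limsup\e\log\E\,\tau\leq V_G$. The upper bound in probability follows from Markov's inequality.

{\em Lower bound and exit place.} Let $\mathcal N\subset\partial G$ be closed, and let $A<\inf_{\mathcal N}V(\K_1,\cdot)$. Take $R\geq R_0$ such that $R$ and $R^\theta$ exceed both $A$ and $|z_0|_\HH$. Take $r$ small, and let $T_0=T_0(R,r)$. Let $\mathcal C$ be the closed set of paths which stay in $\bar G$ during $[0,T_0]$ and meet $\mathcal N$ during $[T_0+1,T_0+2]$.

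Every path in $\mathcal C$ starting in $B_R$ has action larger than $A$. Otherwise, by Lemma \ref{control}, it would visit $\K^r$ by time $T_0$, necessarily in $\K_1^r$. The same lemma would then give $\inf_{\mathcal N}V(\K_1,\cdot)\leq A+C_Rr^{1/4}$, which is false for small $r$.

Let $k\geq0$ be an integer. If $\tau-k\in[T_0+1,T_0+2]$ and $u(\tau)\in\mathcal N$, then $u(k+\cdot)\in\mathcal C$. We distinguish whether $|z(k)|_\HH>R$ or not, and use \eqref{tail}, \eqref{unif} and the Markov property. For small $\mu$ and $\e$, this event has probability at most $e^{-(A-\eta)/\e}$, uniformly in $k$. Moreover $\Pro(\tau\leq T_0+1)\to0$, by Theorem \ref{finite}. Summing over $k$, we obtain
\[\Pro\big(\tau\leq e^{(A-2\eta)/\e},\ u(\tau)\in\mathcal N\big)\to0.\]
The choice $\mathcal N=\partial G$ gives the lower bounds in the first statement. For the second statement, we choose $A$ and $\eta$ with $A-2\eta>V_G$ and use the upper bound on $\tau$.
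\end{proof}

\end{document}
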